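\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{{\rm T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title{Integrable Discretizations of the Kovalevskaya Top\\
and of the Tops of Classical Symmetric Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

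\begin{abstract}
\noindent
The symmetric Lagrange top, a flow of the Clebsch system and the Kovalevskaya top all come from one family of integrable systems, attached to Cartan decompositions $\fg=\fk\oplus\fp$. We discretize this family for all classical $\fg$ by a single discrete time Lagrange function. The resulting maps are explicit, birational and Poisson with respect to the undeformed Lie--Poisson bracket. We find their Lax representation and prove their Liouville integrability, with no genericity assumption on the potential, for all but finitely many step sizes. The discrete Clebsch system of Suris is the rank one case. For $\fg={\rm so}(3,2)$ we obtain an explicit birational Poisson discretization of the Kovalevskaya top and gyrostat on ${\rm e}^*(3)$. It is completely integrable for every step size, and its two integrals are given in closed form.
\end{abstract}

\section{Introduction}

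Two of the three classical integrable heavy tops have long had integrable discrete time versions. The Euler top was discretized by Moser and Veselov \cite{MV}, and the Lagrange top by Bobenko and Suris \cite{BS1}. Suris \cite{Su} then found explicit Poisson maps on ${\rm e}^*(n)$, with Lax representations, for the $n$-dimensional Lagrange top and for one flow of the Clebsch system. The second map extends Adler's discrete Neumann system \cite{Ad,S2}. In both maps the potential depends on a single vector. For a body in a general quadratic potential, the Lagrangian discretization of \cite{S1} is a multi-valued correspondence.

Other constructions include the Hirota--Kimura maps for the Euler, Lagrange and Clebsch cases (see \cite{PPS}), discrete Gaudin models \cite{PS}, B\"acklund transformations of the Kirchhoff top \cite{RZ}, and multi-valued discrete Neumann systems on Stiefel varieties \cite{FJ}; a general reference is \cite{S3}. To our knowledge, no explicit integrable discretization of the Kovalevskaya top has been found. Sogo \cite{Sog} proposed schemes that conserve the geometric integral and the Kovalevskaya integral, but not all four integrals, and he left the construction of an integrable one as an open problem.

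In continuous time, Reyman and Semenov-Tian-Shansky \cite{Re,RS1,RS2} (see also \cite{BRS}) derived the Kovalevskaya top from a system that is defined for any Cartan decomposition $\fg=\fk\oplus\fp$. The two flows discretized in \cite{Su} are also instances of this system. Here we discretize it for every classical $\fg$. Throughout, $\epsilon$ is the time step and
\[
\tau=\epsilon/2 .
\]
With $M\in\fk$, $S\in\fp$ and a constant $B\in\fp$, the flow and its discretization are
\[
\left\{\begin{array}{l}\dot M=[S,B],\\[2mm] \dot S=[S,M],\end{array}\right.
\qquad
\left\{\begin{array}{l}
M_{k+1}=M_k+\epsilon\,[\,S_k(I+\tau^2BS_k)^{-1},B\,],\\[2mm]
S_{k+1}=\dfrac{I-\tau M_{k+1}}{I+\tau M_{k+1}}\;S_k\;\dfrac{I+\tau M_{k+1}}{I-\tau M_{k+1}} .
\end{array}\right.
\]
For $S=PP^\T$ with a vector $P$, this is the discrete Clebsch system of \cite{Su}. For $\fg={\rm so}(3,2)$, a reduction gives the Kovalevskaya top and its discretization:
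\[
\left\{\begin{array}{l}
\dot m=m\times\omega+e_1\times\gamma,\\[1mm]
\dot\gamma=\gamma\times\omega,\\[1mm]
\omega=(m_1,m_2,2m_3),
\end{array}\right.
\qquad
\left\{\begin{array}{l}
\widetilde m=m+\epsilon\,\dfrac{e_1\times\gamma}{1+\tau^2\gamma_1},\\[3mm]
m\mapsto\mathsf R(\widetilde m_3e_3)\,\widetilde m,\\[1mm]
\gamma\mapsto\mathsf R(\widetilde m_3e_3)\,\mathsf R(\widetilde m)\,\gamma .
\end{array}\right.
\]
Here $m,\gamma\in\RR^3$, and $\mathsf R(a)$ is the rotation about $a$ through the angle $-2\arctan(\tau|a|)$:
\begin{equation}\label{rot}
\mathsf R(a)v=v+\epsilon\,\frac{v\times a+\tau\,a\times(a\times v)}{1+\tau^2|a|^2}.
\end{equation}

Section 2 fixes the Lagrangian framework, and Section 3 recalls the continuous time tops. The general map and its Lax representation are constructed in Section 4. In Section 5 we prove that its integrals are in involution and that enough of them are independent. Section 6 treats the Kovalevskaya top, together with its gyrostat, two-field and multi-dimensional versions. Section 7 lists what remains open.

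\section{Lagrangian mechanics and reduction on $K\times K$}

Let $\Gamma\subset{\rm O}(N)$ be a finite group and $\chi:\Gamma\to\{\pm1\}$ a character. Define spaces of real $N\times N$ matrices by
\begin{align*}
\fk&=\{X:\ X^\T=-X,\ \ \sigma X\sigma^{-1}=X\ \text{ for all }\sigma\in\Gamma\},\\
\fp&=\{X:\ X^\T=X,\ \ \sigma X\sigma^{-1}=\chi(\sigma)X\ \text{ for all }\sigma\in\Gamma\}.
\end{align*}
The Lie algebra $\fg=\fk\oplus\fp$ is stable under transposition. Hence it is reductive, and this is its Cartan decomposition. Let $K\subset{\rm SO}(N)$ be the compact connected group with Lie algebra $\fk$.

The trivial group $\Gamma$ gives ${\rm gl}(N,\RR)$. The group generated by $\sigma=\diag(I_n,-I_r)$, with $\chi(\sigma)=-1$, gives ${\rm so}(n,r)$. A complex structure gives ${\rm gl}(n,\CC)$ or ${\rm sp}(2n,\RR)$, according to the value of $\chi$. The other classical series arise by combining these generators with complex conjugation and quaternionic structures.

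We use the invariant form $\la X,Y\ra=-\frac12\tr(XY)$. The centralizer of $A\in\fp$ is written $\fg_A=\fk_A\oplus\fp_A$, and its stabilizer in $K$ is $K_A$.

Identify $T^*K$ with $K\times\fk\ni(g,M)$ by left translations. For $v:K\to\fk$, let $\partial_v$ be the derivative along the vector field $gv(g)$. The canonical bracket is determined by
\begin{equation}\label{can}
\{\la M,v\ra,\la M,w\ra\}=\la M,[v,w]+\partial_vw-\partial_wv\ra,\qquad
\{\la M,v\ra,\varphi(g)\}=\partial_v\varphi ,
\end{equation}
functions of $g$ being in involution. Hamilton's equations are $\dot F=\{H,F\}$. Fix $A\in\fp$. The quotient by the left action of $K_A$ is
\[
\pi:(g,M)\mapsto(M,S),\qquad S=g^{-1}Ag .
\]
It is a Poisson map for the Lie--Poisson bracket of $\fk\ltimes\fp$:
\begin{equation}\label{LP}
\{F,F'\}=\la M,[\xi,\xi']\ra+\la S,[\xi,u']+[u,\xi']\ra ,
\end{equation}
where $\xi=\nabla_MF$, $u=\nabla_SF$, and similarly for $F'$.

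For a function $\mathbb L$ on $K\times K$, let $d_i'\mathbb L\in\fk$ be its gradient with respect to the variation $g\mapsto ge^{t\eta}$ of the $i$th argument. The discrete Euler--Lagrange equations are
\begin{equation}\label{dEL}
M_k=-d_1'\mathbb L(g_k,g_{k+1}),\qquad M_{k+1}=d_2'\mathbb L(g_k,g_{k+1}).
\end{equation}
When they define a map of $T^*K$, that map is symplectic \cite{MV}. If $\mathbb L$ is invariant under the left action of $K_A$, the map descends to a Poisson map for \eqref{LP} \cite{BS2}.

\section{The tops of symmetric pairs}

The material of this section is from \cite{Re,RS1,RS2}. For $A,B\in\fp$, take the Lagrange function
\begin{equation}\label{L}
\mathbf L(g,\dot g)=\tfrac12\la\Omega,\Omega\ra-\la B,S\ra,\qquad\Omega=g^{-1}\dot g .
\end{equation}
Then $M=\Omega$, and the reduced equations of motion are
\begin{equation}\label{flow}
\dot M=[S,B],\qquad\dot S=[S,M].
\end{equation}
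They are equivalent to $\dot L=[L,\lambda B+M]$ with
\begin{equation}\label{L0}
L(\lambda)=\lambda B+M+\lambda^{-1}S .
\end{equation}
Besides the spectral invariants of $L(\lambda)$, there are the Noether integrals
\[
J_A={\rm pr}_{\fk_A}(gMg^{-1}),\qquad J_B={\rm pr}_{\fk_B}M ,
\]
which generate the left action of $K_A$ and the right action of $K_B$.

To obtain the Kovalevskaya top, take $\fg={\rm so}(n,r)$ with $r\le n$, so that $K={\rm SO}(n)\times{\rm SO}(r)$, and put
\begin{equation}\label{blocks}
M=\mat m00{m'},\qquad S=\mat0P{P^\T}0,\qquad B=\mat0E{E^\T}0,\qquad E=(e_1,\dots,e_r).
\end{equation}
Here $P$ and $E$ are $n\times r$ matrices. The subgroup $K_0=\{\diag(h,I_{n-r},h):h\in{\rm SO}(r)\}$ of $K_B$ has the momentum $m'+E^\T mE$. Fix its value:
\begin{equation}\label{level}
m'=c-E^\T mE ,
\end{equation}
where $c\in{\rm so}(r)$ is arbitrary if $r=2$, and $c=0$ otherwise.

Each $K_0$-orbit in this level contains exactly one point at which the ${\rm SO}(r)$-component of $g$ is $I$. On the set of these points, the symplectic form is that of $T^*{\rm SO}(n)$. So the reduced space is $T^*{\rm SO}(n)$, and $K_0$-invariant functions of $(M,S)$ descend to it by the substitution \eqref{level}, with their brackets preserved. The Hamilton function becomes
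\begin{equation}\label{HK}
H=\tfrac12\la m,m\ra+\tfrac12\la E^\T mE-c,E^\T mE-c\ra-\tr(E^\T P).
\end{equation}
This is the $n$-dimensional Kovalevskaya top in $r$ constant fields.

For $n=3$, $r=2$, identify $m\in\RR^3$ with the matrix $\widehat m:v\mapsto m\times v$, and write \eqref{level} as
\[
m'=\mat0\rho{-\rho}0,\qquad\rho=m_3+\kappa .
\]
If $P=(\gamma,0)$, then $H=\frac12(|m|^2+\rho^2)-\gamma_1$ on ${\rm e}^*(3)$, with the brackets
\begin{equation}\label{e3}
\{m_i,m_j\}=\varepsilon_{ijl}m_l,\qquad\{m_i,\gamma_j\}=\varepsilon_{ijl}\gamma_l,\qquad\{\gamma_i,\gamma_j\}=0 .
\end{equation}
This is the Kovalevskaya gyrostat, and $\kappa=0$ is the classical top. A general $P=(\alpha,\beta)$ gives the gyrostat in two fields.

\section{A discrete time analog of the tops}

\subsection{Equations of motion}

Put $W_k=g_k^{-1}g_{k+1}$ and $S_k=g_k^{-1}Ag_k$, and define
\begin{equation}\label{dL}
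\mathbb L(g_k,g_{k+1})=-\frac1\epsilon\tr\log\left(2I+W_k+W_k^{-1}\right)
+\frac2\epsilon\log\left|\det\left(I+\tau^2BS_k\right)\right| .
\end{equation}
The kinetic term is taken from \cite{Su}. The potential term is a matrix extension of the logarithmic potential of \cite{Ad,Su}. If $W_k=I+\epsilon\Omega+O(\epsilon^2)$, then $\mathbb L={\rm const}+\epsilon\mathbf L+O(\epsilon^2)$ with $\mathbf L$ from \eqref{L}.

We abbreviate
\[
C(X)=\frac{I+\tau X}{I-\tau X},\qquad Y=S(I+\tau^2BS)^{-1}=(I+\tau^2SB)^{-1}S .
\]
The Cayley transform $C$ maps $\fk$ into $K$. The matrix $Y$ is symmetric and $BS$ commutes with $\Gamma$, so $Y\in\fp$.

\begin{theorem}\label{thm:map}
The Euler--Lagrange equations of \eqref{dL} are $g_{k+1}=g_kW_k$ together with
\begin{equation}\label{map}
\left\{\begin{array}{l}
M_{k+1}=M_k+\epsilon[Y_k,B],\\[1mm]
S_{k+1}=W_k^{-1}S_kW_k,\qquad W_k=C(M_{k+1}).
\end{array}\right.
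\end{equation}
The map \eqref{map} is birational and Poisson with respect to \eqref{LP}. Its lift to $T^*K$ is symplectic and conserves $J_A$ and $J_B$. If $\tau^2\|A\|\,\|B\|<1$ in the operator norm, the lift is a diffeomorphism of the whole of $T^*K$.
\end{theorem}

\begin{proof}
Under $W\mapsto We^{t\eta}$, the kinetic term has the derivative
\[
-\frac1\epsilon\tr\left((2I+W+W^{-1})^{-1}(W-W^{-1})\eta\right)
=\Big\la\frac1\tau\,\frac{W-I}{W+I},\eta\Big\ra .
\]
Under $W\mapsto e^{-t\eta}W$ it has the opposite derivative. So the second equation in \eqref{dEL} says that $W_k=C(M_{k+1})$.

The variation $g\mapsto ge^{t\eta}$ moves $S$ with velocity $[S,\eta]$. The derivative of the potential term is then
\[
\tau\tr\left((I+\tau^2BS)^{-1}B[S,\eta]\right)=\tau\tr\left([B,Y]\eta\right)=\epsilon\la[Y,B],\eta\ra .
\]
So the first equation in \eqref{dEL} is $M_k=M_{k+1}-\epsilon[Y_k,B]$. The symplectic and Poisson properties follow from Section 2.

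To invert \eqref{map}, solve the second line for $S_k$ and then the first for $M_k$. The only possible denominator on the real phase space is $\det(I+\tau^2BS_k)$, which has no zeros if $\tau^2\|A\|\,\|B\|<1$.

Finally, $[Y,B]=[S,B(I+\tau^2SB)^{-1}]$ is orthogonal to both $\fk_B$ and $\fk_S$. Since $W_k$ commutes with $M_{k+1}$, this gives the conservation of $J_B$ and $J_A$.
\end{proof}

\begin{remark}\label{rem:special}
For $\fg={\rm gl}(N,\RR)$ and $S=PP^\T$ we have $Y=PP^\T/(1+\tau^2P^\T BP)$, and \eqref{map} is the discrete Clebsch system of \cite{Su}. (The Lagrange function printed there has $4/\epsilon$ in front of the potential; the equations there correspond to $2/\epsilon$.) For $\fg={\rm so}(n,1)$ we get a discrete symmetric Lagrange top. Its torque differs from that in \cite{Su} by the factor $(1+\tau^2E^\T P)^{-1}$.
\end{remark}

\begin{remark}
In the variables $(M+\tau[Y,B],S)$, the change $\epsilon\mapsto-\epsilon$ inverts the map. In these variables it therefore approximates \eqref{flow} to second order.
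\end{remark}

\subsection{Lax representation}

Put $Z=\lambda B-\mu I$, and define
\begin{equation}\label{F}
\mathcal M_\tau(M,S)=\mat{Z+M}{I+\tau M}{-S(I-\tau M)}{\lambda I+\tau^2S(M+\mu I)},\qquad
F_\epsilon(\lambda,\mu)=\lambda^{-N}\det\mathcal M_\tau(M,S).
\end{equation}
The coefficients of $F_\epsilon$ with respect to $\lambda,\mu$ are polynomials in $M$, $S$ and $\epsilon$. At $\epsilon=0$ we recover the spectral polynomial of \eqref{L0}: $F_0=\det(L(\lambda)-\mu I)$.

\begin{theorem}\label{thm:lax}
The map \eqref{map} conserves $F_\epsilon(\lambda,\mu)$. It has the Lax representation
\[
\mathcal L_{k+1}(\nu)=V_k^{-1}(\nu)\,\mathcal L_k(\nu)\,V_k(\nu),
\]
where
\begin{align*}
\mathcal L_k(\nu)&=\mat{B-\nu I}00{I+\tau^2\nu S_k}^{-1}\mat{M_k}{I+\tau M_k}{-S_k(I-\tau M_k)}{\tau^2S_kM_k},\\[1mm]
V_k(\nu)&=\mat I{-\tau I}0I\mat I0{\epsilon Y_k(B-\nu I)}I\mat I{-\tau I}0I\mat I00{W_k}.
\end{align*}
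\end{theorem}

\begin{proof}
We show that each line of \eqref{map} reverses the sign of $\tau$ in $\mathcal M_\tau$, up to row and column operations. Set
\begin{equation}\label{N}
\mathcal N_\tau(M,S)=\mat I0{-\tau S}I\mathcal M_\tau(M,S)\mat I{-\tau I}0I
=\mat{Z+M}{I-\tau Z}{-S(I+\tau Z)}{\lambda(I+\tau^2SB)} .
\end{equation}
The first line of \eqref{map} gives
\begin{equation}\label{kick}
\mat I{\epsilon\lambda^{-1}Z(I+\tau^2S_kB)^{-1}}0I\mathcal N_\tau(M_k,S_k)\mat I0{\epsilon\lambda^{-1}Y_kZ}I
=\mathcal N_{-\tau}(M_{k+1},S_k).
\end{equation}
Indeed, the off-diagonal blocks on the left are $I-\tau Z+\epsilon Z$ and $-S_k(I+\tau Z)+\epsilon S_kZ$. The upper left block is
\[
Z+M_k+\epsilon\lambda^{-1}\big((I-\tau Z)Y_kZ-ZY_k(I-\tau Z)\big)=Z+M_k+\epsilon[Y_k,B].
\]
Next, $W_k$ commutes with $M_{k+1}$, and $(I-\tau M_{k+1})W_k=I+\tau M_{k+1}$. So the second line of \eqref{map} gives
\begin{equation}\label{drift}
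\mat I00{W_k^{-1}}\mathcal M_{-\tau}(M_{k+1},S_k)\mat I00{W_k}=\mathcal M_\tau(M_{k+1},S_{k+1}).
\end{equation}
Combining \eqref{N} for $\pm\tau$ with \eqref{kick} and \eqref{drift}, we find
\[
\mathcal M_\tau(M_{k+1},S_{k+1})=U_k\,\mathcal M_\tau(M_k,S_k)\,V_k .
\]
The matrices $U_k,V_k$ have determinant $1$, so $F_\epsilon$ is conserved. They depend on $\lambda,\mu$ only through $\nu=\mu/\lambda$.

For fixed $\nu$ we have $\mathcal M_\tau=\lambda\mathcal D+\mathcal D\mathcal L$, where $\mathcal D=\diag(B-\nu I,I+\tau^2\nu S)$. Comparing powers of $\lambda$ gives $\mathcal D_{k+1}=U_k\mathcal D_kV_k$ and $\mathcal D_{k+1}\mathcal L_{k+1}=U_k\mathcal D_k\mathcal L_kV_k$. The Lax equation follows.
\end{proof}

Taking the Schur complement in \eqref{N} gives an $N\times N$ form of the integrals:
\begin{equation}\label{Schur}
F_\epsilon(\lambda,\mu)=\det(I+\tau^2SB)\,
\det\left(Z+M+\tau[Y,B]+\lambda^{-1}(Y-\tau^2ZYZ)\right).
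\end{equation}

\begin{remark}
For invertible $A$ and $B$, the equations of motion can be written as
\[
(g_{k+1}+g_k)^{-1}+(g_{k-1}+g_k)^{-1}=(g_k+\tau^2Ag_kB)^{-1}+(g_k+\tau^{-2}A^{-1}g_kB^{-1})^{-1}.
\]
This is a twisted periodic reduction of the matrix form of Wynn's cross rule \cite{W}, a discrete Toda equation related to the noncommutative cross-ratio equation \cite{BS3}. That connection suggested the doubling of the matrix size in \eqref{F}.
\end{remark}

\section{Complete integrability}

\subsection{Involutivity}

\begin{theorem}\label{thm:inv}
For every $\epsilon$, the coefficients of $F_\epsilon(\lambda,\mu)$ are in involution with respect to \eqref{LP}. On $T^*K$ they also commute with the components of $J_A$ and $J_B$.
\end{theorem}

\begin{proof}
The second assertion holds because $F_\epsilon$ is invariant under $K_A$ and $K_B$. For the first, we begin with trivial $\Gamma$. Since the identities to be proved are polynomial, we may assume that $\tau\ne0$ and that $A$ is invertible. We work on $T^*{\rm SO}(N)$.

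\emph{Step 1: a Poisson map to ${\rm so}(N,N)$.} We have
\[
\mat I00{-\tau^{-1}gS^{-1}}\mathcal M_\tau\mat I00{\tau^{-1}g^{-1}}=X+\lambda T-\mu I,
\]
where
\[
X=\mat M{(M+\tau^{-1}I)g^{-1}}{-g(M-\tau^{-1}I)}{-gMg^{-1}},\qquad T=\mat B00{-\tau^{-2}A^{-1}} .
\]
So $\lambda^NF_\epsilon$ is a constant multiple of $\det(X+\lambda T-\mu I)$. The matrix $X$ lies in ${\rm so}(N,N)$, the algebra of matrices
$\xi=\left(\begin{smallmatrix}a&b\\b^\T&a'\end{smallmatrix}\right)$ with $a,a'$ skew-symmetric. For such a $\xi$,
\[
\la X,\xi\ra=\la M,v_\xi\ra+\tau^{-1}\tr j_\xi,\qquad
v_\xi=a-bg+g^{-1}b^\T-g^{-1}a'g,\qquad j_\xi=a-bg .
\]
Write $\partial_\xi$ for $\partial_{v_\xi}$, and let $\psi=\left(\begin{smallmatrix}I\\-g\end{smallmatrix}\right)$. Block multiplication gives $\xi\psi=\psi j_\xi-\partial_\xi\psi$. Applying this twice, we get
\[
[\xi,\zeta]\psi=\psi\big([j_\xi,j_\zeta]+\partial_\xi j_\zeta-\partial_\zeta j_\xi\big)-[\partial_\xi,\partial_\zeta]\psi .
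\]
Compare this with $[\xi,\zeta]\psi=\psi j_{[\xi,\zeta]}-\partial_{[\xi,\zeta]}\psi$, first in the upper block and then in the lower one. The result is
\[
\tr j_{[\xi,\zeta]}=\partial_\xi\tr j_\zeta-\partial_\zeta\tr j_\xi,\qquad
\partial_{[\xi,\zeta]}=[\partial_\xi,\partial_\zeta].
\]
By \eqref{can}, it follows that $\{\la X,\xi\ra,\la X,\zeta\ra\}=\la X,[\xi,\zeta]\ra$.

\emph{Step 2: shift of the argument.} Our functions are now Manakov's integrals \cite{M}, and the usual argument applies. Let $\theta$ be the involution $\xi\mapsto-\eta\xi^\T\eta$ of ${\rm gl}(2N)$, where $\eta=\diag(I,-I)$. Then $\theta X=X$ and $\theta T=-T$. Split $(X+\lambda T-\mu I)^{-1}=\Phi_0+\Phi_1$ into its $\theta$-even and $\theta$-odd parts. Since this matrix commutes with $X+\lambda T$,
\[
[X,\Phi_0]=-\lambda[T,\Phi_1],\qquad[X,\Phi_1]=-\lambda[T,\Phi_0].
\]
Let primes refer to a second pair $(\lambda',\mu')$, and put $b_i=\tr(X[\Phi_i,\Phi_i'])$. The bracket of the logarithms of the two determinants is a constant multiple of $b_0$. We have
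\[
b_0=-\lambda\tr([T,\Phi_1]\Phi_0')=\lambda\tr(\Phi_1[T,\Phi_0'])
=-\frac\lambda{\lambda'}\tr(\Phi_1[X,\Phi_1'])=\frac\lambda{\lambda'}\,b_1 .
\]
Exchanging the two pairs gives $b_0=(\lambda'/\lambda)b_1$. So $b_0=0$ whenever $\lambda^2\ne\lambda'^2$, which proves the theorem for trivial $\Gamma$.

\emph{Step 3: general $\Gamma$.} Let $B\in\fp$, and regard $F_\epsilon$ as a function on ${\rm gl}(N,\RR)$. The group $\Gamma$ acts there by
\[
(M,S)\mapsto(\sigma M\sigma^{-1},\,\chi(\sigma)\sigma S\sigma^{-1}).
\]
This action preserves $\la\cdot,\cdot\ra$, and its fixed set is $\fg$. By \eqref{Schur}, it turns $F_\epsilon(\lambda,\mu)$ into $F_\epsilon(\chi(\sigma)\lambda,\mu)$. So the $\Gamma$-averages of the functions $F_\epsilon(\lambda,\mu)$ are in involution, and they coincide with $F_\epsilon(\lambda,\mu)$ on $\fg$. At points of $\fg$, their gradients lie in $\fg$ and hence equal the gradients of their restrictions. By \eqref{LP}, the restrictions are in involution.
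\end{proof}

\subsection{Independence}

We count the integrals at $\epsilon=0$ and then deform. For generic $A$, the count at $\epsilon=0$ is due to Bolsinov \cite{Bol}. The mechanical examples have degenerate $A$, so we carry out his bi-Hamiltonian method for arbitrary $A$ and $B$.

An element of $\fg_\CC$ is \emph{regular} if its centralizer has dimension $\rk\fg$, and \emph{singular} otherwise. We use four standard facts.

\begin{itemize}
\item[(a)] If $\ft$ is a maximal abelian subalgebra of $\fk$, its centralizer in $\fg$ is a Cartan subalgebra, and no root vanishes identically on $\ft$ \cite[Ch.~VI]{Kn}. In particular, a generic element of $\fk$ is regular in $\fg_\CC$.

\item[(b)] At a regular element, the gradients of the invariant polynomials span the centralizer \cite{Ko}.

\item[(c)] A compact Lie algebra carries a finite set of polynomials in involution whose gradients at a generic point $J$ span a maximal isotropic subspace of the form $\la J,[\cdot,\cdot]\ra$ \cite{MF}. We call them Mishchenko--Fomenko polynomials.

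\item[(d)] A complex pencil of skew-symmetric forms $\Pi_t=\Pi_0+t\Pi_\infty$ is an orthogonal sum of Kronecker blocks and Jordan blocks \cite{Th}. A Kronecker block has a one-dimensional kernel for every $t\in\CC\cup\{\infty\}$. The kernels for $t\ne0,\infty$ span a subspace that contains the other two kernels and is its own $\Pi_0$-orthogonal complement in the block. A Jordan block is degenerate for exactly one $t$, where its kernel is two-dimensional. The other forms of the pencil vanish on this kernel unless the block has size $2$.
\end{itemize}

\begin{lemma}\label{lem:reg}
Let $S,B\in\fp$. For generic $M\in\fk$, the matrix $\lambda B+M+\lambda^{-1}S$ is regular for all $\lambda\in\CC\setminus\{0\}$.
\end{lemma}

\begin{proof}
The simple ideals of $\fg$ are stable under transposition and can be treated separately. So let $\fg$ be simple. If $B=S=0$, use (a). Otherwise $\lambda B+\lambda^{-1}S$ vanishes for at most two values of $\lambda$. It then suffices to show that, for every nonzero $x\in\fp_\CC$, the set
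\[
\Sigma_x=\{M\in\fk_\CC:\ M+x\text{ is singular}\}
\]
has codimension at least $2$. Together with (a), this shows that the bad pairs $(\lambda,M)$ form a set of dimension less than $\dim\fk$.

Suppose that $\Sigma_x$ contains a hypersurface $q=0$. Let $\Sigma$ be an irreducible component of the zero set of the highest homogeneous part of $q$. Every point of $\Sigma$ is a limit of points $M_s$ with $q(M_s/s)=0$, as $s\to0$. The elements $M_s+sx$ are singular. So are their images $M_s-sx$ under the Cartan involution.

In particular $\Sigma\subset\Sigma_0$. By (a), $\Sigma$ is an irreducible component of $\Sigma_0$. It is therefore $K$-invariant, and is the zero set of a $K$-invariant polynomial $\varphi$. The zeros of $\varphi$ in $\ft_\CC$ lie in the root hyperplanes, so they include one such hyperplane. Let $M_0$ be a generic real point of it, and let $\fs$ be the derived algebra of the centralizer of $M_0$ in $\fg$.

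The algebra $\fs$ is semisimple, and its maximal compact subalgebra $\fs\cap\fk$ has rank one. So $\fs$ is ${\rm su}(2)$, ${\rm sl}(2,\CC)$, ${\rm sl}(3,\RR)$ or ${\rm sl}(2,\RR)$. In the first three cases, a nonzero nilpotent $e\in(\fs\cap\fk)_\CC$ is regular in $\fs_\CC$. Then $M_0+e$ is regular, although $\varphi(M_0+e)=\varphi(M_0)=0$. This is impossible, so $\fs\cong{\rm sl}(2,\RR)$.

Near $M_0$, the singular elements are then the conjugates of nearby central elements of the centralizer of $M_0$. They form a smooth manifold, whose tangent space at $M_0$ is $\fs_\CC^\perp$. Both $M_s+sx$ and $M_s-sx$ lie on this manifold and tend to $M_0$, so $x\perp\fs$. The same argument applies to every $K$-conjugate of $M_0$. Since $\fs\cap\fp\ne0$ and $K$ acts irreducibly on $\fp$, we get $x\perp\fp$. Hence $x=0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:int}
Let $A,B\in\fp$ be arbitrary. The coefficients of $F_\epsilon$, together with the Mishchenko--Fomenko polynomials of $J_A$ and $J_B$, are integrals in involution of the lift of \eqref{map} to $T^*K$. For all but finitely many $\epsilon$, and in particular for all small $\epsilon$, they include $\dim K$ functionally independent functions. For these $\epsilon$ the map is Liouville integrable.
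\end{theorem}

\begin{proof}
Only the independence remains to be shown. The Jacobian minors at a fixed point are polynomials in $\epsilon$, so it suffices to treat $\epsilon=0$. Take a generic point $(g,M)$, and complexify all vector spaces.

\emph{Step 1: the pencil.} On $\fg$, consider the forms $\Pi_t=\Pi_0+t\Pi_\infty$ given by
\[
\Pi_t(\xi+u,\xi'+u')=\la M,[\xi,\xi']+t[u,u']\ra+\la S+tB,[\xi,u']+[u,\xi']\ra .
\]
The form $\Pi_0$ is the bracket \eqref{LP}. For $t=\lambda^2\neq0$, the right-hand side equals $\la L(\lambda),[\xi+\lambda u,\xi'+\lambda u']\ra$. By Lemma \ref{lem:reg} and (b), $\ker\Pi_t$ then has dimension $\rk\fg$. It is spanned by the gradients of the functions $\mathcal I(L(\lambda))$, where $\mathcal I$ runs through the invariant polynomials of $\fg$. Let $\mathcal U$ be the sum of these kernels. By (d), there are $\rk\fg$ Kronecker blocks, and Jordan blocks occur only at $t=0$ and $t=\infty$.

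\emph{Step 2: the Jordan blocks.} Let $M_S$ and $M_B$ be the projections of $M$ to $\fk_S$ and $\fk_B$. The algebras $\fg_S$ and $\fg_B$ have rank $\rk\fg$. By (a), the centralizer of $M_S$ in $\fg_S$ has a $\fk$-part of dimension $\rk\fk_S$ and a $\fp$-part of dimension $\rk\fg-\rk\fk_S$. The same holds for $B$.

The kernel of $\Pi_0$ is given by $[S,\xi]=0$ and $[M,\xi]+[S,u]=0$. Equivalently, $\xi\in\fk_S$ commutes with $M_S$, and $u$ is determined modulo $\fp_S$. So this kernel contains $\fp_S$ and has dimension $\dim\fp_S+\rk\fk_S$. On $\fp_S$, the form $\Pi_\infty=\la M_S,[\cdot,\cdot]\ra$ has rank $\dim\fp_S-\rk\fg+\rk\fk_S$. Hence $\Pi_\infty$ has corank at most $\rk\fg$ on $\ker\Pi_0$.

The kernel of $\Pi_\infty$ is given by $[B,u]=0$ and $[M,u]+[B,\xi]=0$. It contains $\fk_B$ and has dimension $\dim\fk_B+\rk\fg-\rk\fk_B$. On $\fk_B$, the form $\Pi_0$ has rank $\dim\fk_B-\rk\fk_B$. Hence $\Pi_0$ has corank at most $\rk\fg$ on $\ker\Pi_\infty$.

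In both cases the Kronecker blocks alone contribute $\rk\fg$ to the corank. By (d), all Jordan blocks have size $2$, so they lie in $\ker\Pi_0+\ker\Pi_\infty$. Moreover, the radical of $\Pi_0$ on $\ker\Pi_\infty$ lies in $\mathcal U$, and $\Pi_0$ has the same rank on $\fk_B$ as on $\ker\Pi_\infty$. Thus $\ker\Pi_\infty\subset\fk_B+\mathcal U$, and the $\Pi_0$-orthogonal complement of $\mathcal U$ is
\begin{equation}\label{perp}
\mathcal U^\perp=\mathcal U+\ker\Pi_0+\fk_B .
\end{equation}

\emph{Step 3: the count on $T^*K$.} Let $\mathcal W$ be the span of the differentials of our integrals. It is isotropic for the Poisson tensor, and we must show that $\mathcal W^\perp\subset\mathcal W$.

The coefficients of the characteristic polynomial have no common zero on a Cartan subalgebra of $\fg_\CC$ except the origin. So every invariant polynomial is algebraic over them. At a generic point, this gives $\pi^*\mathcal U\subset\mathcal W$.

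Let $\mathcal A$ and $\mathcal B=\pi^*\fk_B$ be spanned by the differentials of the components of $J_A$ and $J_B$, respectively. They are mutually orthogonal, and $\mathcal A^\perp=\pi^*\fg$. By (c), $\mathcal W$ contains maximal isotropic subspaces $\mathcal A_0\subset\mathcal A$ and $\mathcal B_0\subset\mathcal B$.

Let $\vartheta\in\mathcal W^\perp$. As $\vartheta$ is orthogonal to $\mathcal A_0$ and $\mathcal B_0$, we can subtract elements of these two subspaces to make it orthogonal to $\mathcal A+\mathcal B$. Then $\vartheta=\pi^*w$, where $w$ is $\Pi_0$-orthogonal to $\mathcal U$ and to $\fk_B$. Write $w=w_1+w_2+w_3$ according to \eqref{perp}. We have $\pi^*w_1\in\mathcal W$ and $\pi^*w_2\in\mathcal A^\perp\cap\mathcal A\subset\mathcal A_0$. Since $w$, $w_1$ and $w_2$ are $\Pi_0$-orthogonal to $\fk_B$, so is $w_3$. Hence $\pi^*w_3\in\mathcal B\cap\mathcal B^\perp\subset\mathcal B_0$, and $\vartheta\in\mathcal W$.
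\end{proof}

\section{A discrete time analog of the Kovalevskaya top}

\subsection{Reduction}

\begin{theorem}\label{thm:red}
For the data \eqref{blocks}, the map \eqref{map} reduces on the level \eqref{level} to
\begin{equation}\label{nKow}
\left\{\begin{array}{ll}
\widetilde m_k=m_k+\epsilon\,(Q_kE^\T-EQ_k^\T),\qquad&Q_k=P_k(I+\tau^2E^\T P_k)^{-1},\\[1mm]
m_{k+1}=R_k\widetilde m_kR_k^{-1},&R_k=C\big(E(c-E^\T\widetilde m_kE)E^\T\big),\\[1mm]
P_{k+1}=R_k\,C(-\widetilde m_k)\,P_k .&
\end{array}\right.
\end{equation}
This is a birational Poisson map of the dual of ${\rm so}(n)\ltimes(\RR^n)^r$, and it approximates the flow of \eqref{HK}. After the substitution \eqref{level}, the coefficients of $F_\epsilon$ are integrals of \eqref{nKow} in involution.
\end{theorem}

\begin{proof}
The map of Theorem \ref{thm:map} commutes with $K_0$ and conserves its momentum. So it descends to a symplectic map of $T^*{\rm SO}(n)$, and further to a Poisson map in the variables $(m,P)$. The function $F_\epsilon$ is $K_0$-invariant, so Theorems \ref{thm:lax} and \ref{thm:inv} descend as well.

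The upper right block of $Y$ is $Q$. One step of \eqref{map} therefore produces
\[
\widetilde m_k,\qquad\widetilde m_k'=c-E^\T\widetilde m_kE,\qquad\widetilde P_k=C(-\widetilde m_k)\,P_k\,C(\widetilde m_k').
\]
It also moves the ${\rm SO}(r)$-component of $g$ from $I$ to $C(\widetilde m_k')$. Right multiplication by the element $\diag(R_k,C(\widetilde m_k'))^{-1}$ of $K_0$ returns this component to $I$ and gives \eqref{nKow}.

Since $E^\T m_{k+1}E=E^\T\widetilde m_kE$, the matrix $R_k$ is a rational function of $m_{k+1}$. So the inverse map is rational.
\end{proof}

\subsection{The classical top and the gyrostat}

Let $n=3$, $r=2$ and $P=(\gamma,0)$. From now on, subscripts denote components. Put
\[
d=1+\tau^2\gamma_1,\qquad\rho=m_3+\kappa,\qquad\ell=m\cdot\gamma .
\]
Then $Q=(\gamma,0)/d$, and $C(-\widehat a)$ is the rotation $\mathsf R(a)$ of \eqref{rot}. The map \eqref{nKow} becomes
\begin{equation}\label{Kow}
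\widetilde m=m+\epsilon\,\frac{e_1\times\gamma}{d},\qquad
(m,\gamma)\mapsto\Big(\mathsf R(\widetilde\rho e_3)\,\widetilde m,\ \ \mathsf R(\widetilde\rho e_3)\,\mathsf R(\widetilde m)\,\gamma\Big),
\qquad\widetilde\rho=\widetilde m_3+\kappa .
\end{equation}

\begin{theorem}\label{thm:kow}
The birational map \eqref{Kow} is Poisson with respect to \eqref{e3} and conserves the Casimir functions $|\gamma|^2$ and $\ell$. With
\[
y=\gamma+\tau\,m\times\gamma,\qquad f=e_2+\tau\rho\,e_1,
\]
it has the two integrals
\begin{align}
H_\epsilon&=\tfrac12\left(|m|^2+\rho^2\right)-y_1+\tau\rho\,y_2-\tfrac12\tau^2y_3^2,\label{He}\\
G_\epsilon&=|\rho m+f\times y|^2-\tau^2|\gamma|^2(f\cdot m)^2-2\ell\left(m_1-\tau\rho\,m_2+\tau^2\rho\,y_3\right).\label{Ge}
\end{align}
For all $\epsilon$ and $\kappa$, these integrals are in involution, and they are functionally independent on every symplectic leaf with $\gamma\ne0$. If $\tau^2|\gamma|<1$, the map is a diffeomorphism of the leaf, and the level sets of $H_\epsilon$ on the leaf are compact.
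\end{theorem}

For $\epsilon=\kappa=0$, the function $H_0$ is the Kovalevskaya Hamiltonian, and
\[
G_0=H_0^2+|\gamma|^2-\tfrac14\left|(m_1+im_2)^2+2(\gamma_1+i\gamma_2)\right|^2 .
\]
So $4(H_\epsilon^2+|\gamma|^2-G_\epsilon)$ is the discrete counterpart of the Kovalevskaya integral.

\begin{proof}
The Poisson property is part of Theorem \ref{thm:red}, and the conservation of $|\gamma|^2$ and $\ell$ is visible in \eqref{Kow}. The conservation and involutivity of $H_\epsilon$ and $G_\epsilon$ follow from Theorem \ref{thm:red} once we prove
\begin{equation}\label{gen}
-\partial_\mu F_\epsilon(\lambda,0)=\lambda^4+(\kappa^2-2H_\epsilon)\lambda^2+G_\epsilon-\ell^2\lambda^{-2}.
\end{equation}

In \eqref{Schur}, the first factor is $d^2$. The matrix in the second factor is
\[
\Lambda-\mu\big(I-\tau^2(BY+YB)\big)+O(\mu^2),\qquad
\Lambda=\begin{pmatrix}\widehat z&q_1&q_2\\q_1^\T&0&\rho_0\\q_2^\T&-\rho_0&0\end{pmatrix},
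\]
where
\[
z=m+\frac\tau d\,e_1\times\gamma,\qquad\rho_0=\rho+\frac{\tau\gamma_2}d,\qquad
q_1=\frac{\lambda e_1+\lambda^{-1}\gamma}d,\qquad q_2=\lambda\Big(e_2-\frac{\tau^2\gamma_2}d\,e_1\Big).
\]
With $\sigma=\diag(I_3,-I_2)$, the matrix $\sigma\Lambda$ is skew-symmetric of order $5$. So the adjugate of $\Lambda$ is $vv^\T\sigma$, where $v$ is the kernel vector formed by the Pfaffians of order $4$:
\[
v=(\rho_0z-q_1\times q_2,\ \ q_2\cdot z,\ \ -q_1\cdot z).
\]
Consequently
\begin{equation}\label{pf}
-\partial_\mu F_\epsilon(\lambda,0)=d^2\,v^\T\sigma\big(I-\tau^2(BY+YB)\big)v .
\end{equation}
Substitution gives $d\,v=(x-\lambda^2e_3,\ \lambda p,\ -\lambda m_1-\lambda^{-1}\ell)$, where
\[
x=(d\rho+\tau\gamma_2)m+f\times\gamma,\qquad p=dm_2-\tau\gamma_3-\tau^2\gamma_2m_1=m_2-\tau y_3 .
\]
Since $BY=\diag(EQ^\T,E^\T Q)$, the right-hand side of \eqref{pf} equals
\begin{multline*}
|x-\lambda^2e_3|^2-\lambda^2p^2-(\lambda m_1+\lambda^{-1}\ell)^2\\
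+\frac{2\tau^2}d\Big(\lambda^2(\gamma_3x_1+\gamma_1p^2-\gamma_2m_1p)-\big(x_1(\gamma\cdot x)+\ell\gamma_2p\big)\Big).
\end{multline*}
The identities $\gamma\cdot x=(d\rho+\tau\gamma_2)\ell$ and $\tau x_1+p=d\,(f\cdot m)$ remove the denominator:
\begin{align*}
\tau^2(\gamma_3x_1+\gamma_1p^2-\gamma_2m_1p)&=d\,\big(\tau\gamma_3(f\cdot m)+p^2-pm_2\big),\\
x_1(\gamma\cdot x)+\ell\gamma_2p&=d\,\ell\,\big(\rho x_1+\gamma_2(f\cdot m)\big).
\end{align*}
Now put $w=\rho m+f\times y=x-\tau(f\cdot m)\gamma$. Then $w_1=\rho m_1+y_3$ and $w_3=\rho m_3-y_1+\tau\rho y_2$. The coefficient of $\lambda^2$ is
\[
-2w_3-m_1^2-m_2^2+\tau^2y_3^2=\kappa^2-2H_\epsilon .
\]
The coefficient of $\lambda^0$ is
\begin{multline*}
|x|^2-2\ell m_1-2\tau^2\ell\big(\rho x_1+\gamma_2(f\cdot m)\big)\\
=|w|^2-\tau^2|\gamma|^2(f\cdot m)^2-2\ell\big(m_1-\tau\rho(f\cdot m)+\tau^2\rho w_1\big)=G_\epsilon .
\end{multline*}
This proves \eqref{gen}.

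For the independence, note that the leaf with $|\gamma|=a>0$ contains the plane $\gamma=(0,a,0)$, $m_2=\ell/a$. Put $b=1-\tau^4a^2$. On this plane, the highest homogeneous parts of $H_\epsilon$ and $G_\epsilon$ in $(m_1,m_3)$ are
\[
\tfrac12bm_1^2+m_3^2\qquad\text{and}\qquad m_3^2(m_1^2+m_3^2).
\]
Their Jacobian is $2bm_1^3m_3+4(b-1)m_1m_3^3$, which is a nonzero polynomial for every $b$. The leaf is connected and analytic, so the integrals are independent on an open dense subset of it.

Finally, let $\tau^2|\gamma|<1$. Then $d>0$ on the leaf, so the map and its inverse are defined everywhere on it. With $s=\tau^2m\times\gamma$, the part of $2H_\epsilon$ that is quadratic in $m$ equals
\[
|m|^2+(m_3+s_2)^2-s_2^2-s_3^2\ \ge\ (1-\tau^4|\gamma|^2)\,|m|^2 .
\]
Hence the level sets are compact.
\end{proof}

In particular, for $|\gamma|=1$ and $|\epsilon|<2$, every orbit exists for all time and is bounded. By the discrete Liouville theorem \cite{V}, each regular common level of $H_\epsilon$ and $G_\epsilon$ is a finite union of two-dimensional tori, on which an iterate of the map acts by translations.

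\begin{remark}
The function \eqref{He} is known as a continuous time Hamiltonian. By \cite{KST}, the substitution $(m,\gamma)\mapsto(m,y)$ is a Poisson map from a leaf of ${\rm e}^*(3)$ to ${\rm so}^*(3,1)$. Under it, $2H_\epsilon-\kappa^2$ is Sokolov's deformed Kovalevskaya Hamiltonian \cite{Sok}, with $c_1=-1$, $c_2=\tau$, $c_3=\kappa$ in the notation of \cite{KST}. Related deformations of the ${\rm so}(n,r)$ tops are given in \cite{ST}. The new object in Theorem \ref{thm:kow} is the map, whose time step plays the role of the deformation parameter.
\end{remark}

\subsection{Two constant fields}

\begin{theorem}
Let $n=3$, $r=2$ and $P=(\alpha,\beta)\ne0$, and let $\kappa$ be arbitrary. For all but finitely many $\epsilon$, the map \eqref{nKow}, considered on $T^*{\rm SO}(3)$, has three independent integrals in involution.
\end{theorem}

\begin{proof}
Take the coefficients of $\lambda^2$, $\lambda^0$ and $\lambda^{-2}$ in $-\partial_\mu F_\epsilon(\lambda,0)$. By Theorem \ref{thm:red} and the polynomial dependence on $\epsilon$, it suffices to check their independence at $\epsilon=0$. The Pfaffian formula \eqref{pf} then reads
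\[
-\partial_\mu F_0(\lambda,0)=|\rho m-q_1\times q_2|^2-(q_1\cdot m)^2-(q_2\cdot m)^2,
\]
with $q_1=\lambda e_1+\lambda^{-1}\alpha$ and $q_2=\lambda e_2+\lambda^{-1}\beta$. The highest parts in $m$ of the three coefficients are
\[
-|m|^2-m_3^2,\qquad m_3^2|m|^2,\qquad-2m_3\,m\cdot(\alpha\times\beta)-(\alpha\cdot m)^2-(\beta\cdot m)^2 .
\]
The first two are independent and invariant under rotations of $m$ about $e_3$. Choose a position of the body in which $e_1$ is orthogonal to both $\alpha$ and $\beta$, but $e_2$ is not. Then the third is not invariant under these rotations, as one sees at $m_3=0$. So the three functions are independent.
\end{proof}

\section{Conclusion}

The Lagrange function \eqref{dL} gives an explicit integrable discretization of the top of every classical symmetric pair. With \eqref{Kow}, the Kovalevskaya top joins the Euler and Lagrange tops in having an integrable discretization that preserves the original Poisson bracket. We close with the limits of these results.

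\begin{itemize}
\item Theorem \ref{thm:int} concerns the unreduced system. For the reduced map \eqref{nKow} on a prescribed level \eqref{level}, we have checked the independence of the integrals only for $n=3$, $r=2$. For other $n$ and $r$, the deformation argument shows that any set of these integrals that is independent for the flow stays independent for all but finitely many $\epsilon$.

\item We have not integrated the maps in theta functions. For the Kovalevskaya top, one would like an analog of the formulas of \cite{BRS} on the curve $F_\epsilon(\lambda,\mu)=0$.

\item The construction needs the Cayley transform to map $\fk$ into $K$, and it does not cover the exceptional symmetric pairs. It also treats only the flow \eqref{flow} of each hierarchy. Whether the other quadratic flows have explicit Poisson discretizations is not addressed here.
\end{itemize}

\end{document}
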